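# Trevisan's spectral partitioning theorem from one triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan showed that in a graph with a nearly perfect cut, one can find a nearly bipartite, nearly isolated set of vertices in nearly linear time. We give a simpler, self-contained proof with the same constant and running time. We view each edge as an interval on the real line. The rounding analysis then becomes an exact identity followed by one triangle inequality, with no case analysis. The same identity also gives the sharper bounds of Bauer–Jost and of Soto.

## 1. The theorem and its known proofs

Let $G$ be a loopless graph with $n$ vertices, $m\ge1$ edges, symmetric weights $A_{ij}\ge0$ and degrees $d_i=\sum_jA_{ij}$. Isolated vertices play no role, so we assume $d_i>0$. Sums over $i,j$ run over ordered pairs. Running times count operations on real numbers.

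**Theorem 1** (Trevisan [T, Theorem 1]). *There is a randomized algorithm that, given $G$ and $0<\delta\le2$, runs in time $O(\delta^{-2}(n+m)\log n)$ and has the following guarantee. If some cut contains at least a $1-\varepsilon$ fraction of the edge weight, then with probability at least $1-1/n$ it outputs a nonzero $y\in\{-1,0,1\}^n$ with*

$$
\frac{\sum_{i,j}A_{ij}|y_i+y_j|}{\sum_i d_i|y_i|}\le4\sqrt\varepsilon+\delta. \tag{1}
$$

The left side never exceeds $2$, so the condition $\delta\le2$ is no restriction.

### Previous proofs

The heart of the theorem is the rounding of a real vector $x$ to a ternary vector. The simplest earlier proof I know is Trevisan's own; see also [L, §5.1] and, for signed graphs, [AL, §4]. It rounds $x$ to a vector $Y$ at a random threshold whose square is uniform, and then takes three steps.

1. It proves the edgewise estimate $\mathbb E|Y_i+Y_j|\le|x_i+x_j|(|x_i|+|x_j|)$. There are two sign cases, each with three ranges for the threshold.
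2. It sums over the edges and separates the two factors by Cauchy–Schwarz.
3. It bounds the extra factor $\sum A_{ij}(|x_i|+|x_j|)^2$ by a further estimate.

One can recast step 1 by applying an $\ell_1$ coarea formula (see [SYZ, Z]) to the vector with entries $x_i|x_i|$. The edgewise estimate then becomes $\big|a|a|+b|b|\big|\le|a+b|(|a|+|b|)$, and steps 2 and 3 remain.

Two sharper bounds are known, both with longer proofs.

- Bauer and Jost [BJ, Theorem 3.2] prove a sharper eigenvalue inequality. They build an auxiliary graph, following Desai and Rao [DR], and apply a sharp Cheeger inequality to it.
- Soto [S] improves the resulting Max Cut approximation ratio from $0.531$ to $0.614$. He proves a parametrized edgewise estimate by sign cases and then solves a constrained optimization problem for the parameter.

### What is new

The contribution is the proof of Lemma 2 below, which to my knowledge is new. The averaged weight of the cut edges is *exactly* a squared Euclidean norm. The triangle inequality compares this norm directly with the two quadratic forms of the graph.

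Thus steps 1 and 3 disappear, and the triangle inequality takes the place of step 2. There is no edgewise product estimate, auxiliary graph or free parameter. The shorter argument also gives the sharper Bauer–Jost constant. Section 4 obtains Soto's bound in a few more lines.

The bounds themselves are not new. The threshold sweep and the averaging weight $2t\,dt$ are Trevisan's, following the proof of Cheeger's inequality. Counting the cut edges instead of the failed ones appears in [BJ] and [S]. The power method from a random start is standard [KW]. We include a short moment argument for it, so that the proof uses nothing beyond the spectral theorem and the triangle and Jensen inequalities.

## 2. Rounding

For $y\in\{-1,0,1\}^n$ put

$$
\operatorname{vol}(y)=\sum_i d_i|y_i|,\qquad
\operatorname{cut}(y)=\sum_{i,j:\;y_iy_j=-1}A_{ij},
$$

and for $y\ne0$ put $\beta(y)=1-\operatorname{cut}(y)/\operatorname{vol}(y)$. Since $|y_i+y_j|=|y_i|+|y_j|-2\cdot\mathbf 1[y_iy_j=-1]$, the left side of (1) equals $2\beta(y)$.

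For nonzero $x\in\mathbb R^n$ and $t>0$ put

$$
\eta(x)=\frac{\sum_{i,j}A_{ij}(x_i+x_j)^2}{4\sum_i d_ix_i^2},\qquad
y^t_i=\operatorname{sign}(x_i)\,\mathbf 1[\,|x_i|\ge t\,].
$$

The nonzero vectors $y^t$ are the *threshold vectors* of $x$. There are at most $n$ of them.

**Lemma 2.** *If $\eta=\eta(x)\le\frac12$, then some threshold vector $y$ of $x$ has $\beta(y)\le2\sqrt{\eta(1-\eta)}$.*

*Proof.* Scale $x$ so that $\sum_i d_ix_i^2=1$. For an array $f=(f_{ij})$ write $\|f\|^2=\sum_{i,j}A_{ij}f_{ij}^2$ and $f_+=\max(f,0)$.

View the edge $ij$ as the interval with endpoints $x_i$ and $x_j$. Its radius, and the distance from its centre to the origin, are

$$
r_{ij}=\tfrac12|x_i-x_j|,\qquad c_{ij}=\tfrac12|x_i+x_j|.
$$

By definition $\|c\|^2=\eta$. Since $r_{ij}^2+c_{ij}^2=\frac12(x_i^2+x_j^2)$, we also have $\|r\|^2=1-\eta$.

The vector $y^t$ cuts the edge exactly when the interval contains $[-t,t]$, that is, when $t\le r_{ij}-c_{ij}$. Therefore

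$$
\int_0^\infty\operatorname{cut}(y^t)\,2t\,dt=\|(r-c)_+\|^2,
\qquad
\int_0^\infty\operatorname{vol}(y^t)\,2t\,dt=\sum_i d_ix_i^2=1. \tag{2}
$$

So the threshold vector $y$ with the largest ratio $\operatorname{cut}/\operatorname{vol}$ satisfies

$$
\frac{\operatorname{cut}(y)}{\operatorname{vol}(y)}
\ \ge\ \|(r-c)_+\|^2
\ \ge\ \big(\|r\|-\|c\|\big)^2
\ =\ 1-2\sqrt{\eta(1-\eta)}.
$$

The second step is the triangle inequality applied to $0\le r\le(r-c)_++c$, together with $\|r\|\ge\|c\|$. ∎

Since $\beta\le1$ always holds, it follows that *every* nonzero $x$ has a threshold vector $y$ with

$$
\beta(y)\le2\sqrt{\eta(x)}. \tag{3}
$$

## 3. Proof of Theorem 1

Let $D=\operatorname{diag}(d_i)$ and $B=\frac12(I-D^{-1}A)$.

**Algorithm.**

1. Set $g_i=\xi_i/\sqrt{d_i}$, where the $\xi_i$ are independent and uniform in $[-1,1]$.
2. Compute $x=B^kg$, where $k=\lceil32\,\delta^{-2}\ln n\rceil$.
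3. Output the threshold vector of $x$ with the smallest $\beta$.

**Running time.** Step 2 takes time $O(k(n+m))$. For step 3, sort the vertices by decreasing $|x_i|$ and insert them one at a time. Scanning the edges of each new vertex updates $\operatorname{vol}$ and $\operatorname{cut}$. This takes time $O(m+n\log n)$, so the total is as claimed.

**Correctness.** Use the inner product $\langle u,v\rangle=\sum_i d_iu_iv_i$. Then

$$
\langle u,Bv\rangle=\tfrac14\sum_{i,j}A_{ij}(u_i-u_j)(v_i-v_j).
$$

So $B$ is self-adjoint and positive semidefinite, and its Rayleigh quotient at $u$ is $1-\eta(u)$. Let $1\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ be its eigenvalues, with orthonormal eigenvectors $v_1,\dots,v_n$. At the $\pm1$ vector of a cut, the Rayleigh quotient is the fraction of the weight that is cut. Hence $\lambda_1\ge1-\varepsilon$ and $\lambda_1>0$.

The numbers $p_\ell=\langle g,v_\ell\rangle^2/\langle g,g\rangle$ sum to $1$. We claim that $p_1\ge n^{-4}$ with probability at least $1-1/n$. Indeed, $\langle g,v_1\rangle=\sum_i a_i\xi_i$ with $\sum_i a_i^2=1$, so some $|a_i|\ge n^{-1/2}$. Conditioned on the other $\xi_j$, this sum is uniform on an interval of length at least $2n^{-1/2}$. Its absolute value is therefore below $n^{-3/2}$ with probability at most $1/n$. Since $\langle g,g\rangle\le n$, the claim follows.

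When $p_1\ge n^{-4}$, we have $x\ne0$, and Jensen's inequality for $s\mapsto s^{1+1/(2k)}$ gives

$$
1-\eta(x)
=\frac{\sum_\ell p_\ell\lambda_\ell^{2k+1}}{\sum_\ell p_\ell\lambda_\ell^{2k}}
\ \ge\ \Big(\sum_\ell p_\ell\lambda_\ell^{2k}\Big)^{1/(2k)}
\ \ge\ \lambda_1n^{-2/k}
\ \ge\ 1-\varepsilon-\frac{2\ln n}{k}.
$$

Thus $\eta(x)\le\varepsilon+\delta^2/16$. By (3), the output satisfies

$$
2\beta(y)\le4\sqrt{\varepsilon+\delta^2/16}\le4\sqrt\varepsilon+\delta,
$$

which is (1). ∎

## 4. The sharper bounds

The proof of Theorem 1 is complete. This section shows that the same argument also replaces the separate proofs of the two refinements.

### The Bauer–Jost inequality

Let $\beta(G)=\min_{y\ne0}\beta(y)$, and let $\lambda=2\lambda_1$ be the largest eigenvalue of the normalized Laplacian $I-D^{-1}A$. This matrix has trace $n$, so $\lambda\ge1$. Apply Lemma 2 to $v_1$, for which $\eta=1-\lambda/2\le\frac12$. We get $\beta(G)^2\le\lambda(2-\lambda)$, that is,

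$$
\lambda\le1+\sqrt{1-\beta(G)^2}.
$$

This is the hard direction of [BJ, Theorem 3.2], where the dual Cheeger constant is $\bar h=1-\beta(G)$.

### Soto's bound

For a nonzero ternary vector $y$, let $C$, $U$ and $X$ be the total weights of the edges with $y_iy_j=-1$, with $y_iy_j=1$, and with exactly one nonzero endpoint, respectively. The recursive Max Cut algorithm is governed by the *recoverable ratio* $(C+X/2)/(C+U+X)$.

**Proposition 3.** *Let $\eta=\eta(x)\le\frac12$ and $R=\sqrt{1-\eta}$. Some threshold vector of $x$ has recoverable ratio at least*

$$
\min_{0\le W\le\sqrt\eta}\varphi(W),\qquad\text{where}\quad\varphi(W)=\frac{R^2+W^2}{1+2RW}.
$$

*Proof.* Since $\operatorname{vol}=2C+2U+X$, the recoverable ratio equals $\mathrm{good}/(\mathrm{good}+\mathrm{bad})$, where $\mathrm{good}=\operatorname{vol}-2U$ and $\mathrm{bad}=\operatorname{vol}-2C$.

Keep the notation and scaling of Lemma 2. Put $w=\min(r,c)$ and $W=\|w\|\le\sqrt\eta$, so that $(r-c)_+=r-w$ and $(c-r)_+=c-w$. Negating one endpoint of an interval exchanges $r_{ij}$ and $c_{ij}$. So $y_i^ty_j^t=1$ exactly when $t\le c_{ij}-r_{ij}$. As in (2),

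$$
\begin{aligned}
\int_0^\infty\mathrm{bad}(y^t)\,2t\,dt&=1-\|r-w\|^2\le1-(R-W)^2,\\
\int_0^\infty\mathrm{good}(y^t)\,2t\,dt&=1-\|c-w\|^2\ge R^2+W^2.
\end{aligned}
$$

The first line uses the triangle inequality. The second uses $(c-w)^2\le c^2-w^2$, which holds because $0\le w\le c$. By averaging, some threshold vector has recoverable ratio at least

$$
\frac{R^2+W^2}{R^2+W^2+1-(R-W)^2}=\varphi(W).\qquad∎
$$

To evaluate the minimum, note that $\varphi'(W)$ has the sign of $RW^2+W-R^3$. Let $W_0$ be the positive root of this quadratic. The minimum is

$$
\varphi(\sqrt\eta)=\frac1{1+2\sqrt{\eta(1-\eta)}}\quad\text{if }\sqrt\eta\le W_0,
\qquad
\varphi(W_0)=\frac{W_0}{R}=\frac{\sqrt{4\eta^2-8\eta+5}-1}{2(1-\eta)}\quad\text{otherwise}.
$$

The switch occurs at $\eta=0.22815\ldots$. This is exactly the two-branch function of [S, Lemma 2.3], from which Soto derives the approximation ratio $0.614$.
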